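\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\title{Trans-Planckian Effects Carried by Sound in Warm Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how the curvature power spectrum of warm inflation depends on initial data imposed at a finite physical momentum $\Lambda$. Earlier calculations followed the inflaton alone and found a suppression of the type $(H/\Lambda)^{3Q}$, where $Q$ is the dissipation ratio. We show that this law fails once the friction depends on temperature, $\Upsilon\propto T^c$. For the standard inflaton and perfect-fluid equations, at leading order in slow roll, we obtain the exact spectrum for an arbitrary initial state. Part of the initial information is carried by sound waves in the radiation, and we prove that the amplitude of this channel is nonzero for every $Q>0$ and $0<|c|<4$. The decay exponent therefore stops growing with $Q$. It saturates at $5-c$ for a thermal state and at $6-c$ for an $\alpha$-vacuum of the inflaton, and the oscillations have phase $2\Lambda/(\sqrt3H)$ instead of $2\Lambda/H$. We find the amplitude in closed form for $c=-1$ at all $Q$, and its strong-dissipation limit for all $c$. We also derive its damping by a small shear viscosity.
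\end{abstract}

\section{Introduction}

Inflation stretches microscopic fluctuations to cosmological size. If it lasts long enough, the modes observed today began at wavelengths where the equations used to evolve them cannot be trusted. This is the trans-Planckian problem \cite{MB}. One way to measure its importance is to start each mode when its physical momentum equals a cutoff $\Lambda$, and to ask how the spectrum depends on the state chosen there. In cold inflation such $\alpha$-vacua produce an oscillating correction of order $H/\Lambda$ \cite{Dan}; see \cite{WRB} for a recent discussion.

In warm inflation \cite{Berera,HMB} the inflaton feels a friction $\Upsilon=3HQ$ and sustains a radiation bath, whose noise generates the perturbations. Friction is expected to erase the initial state. Berera, Hall, Moss and Peiris \cite{BHMP} showed that the power in the homogeneous inflaton solution decays as $a^{-3Q}$. The same suppression appears in dissipative effective theories \cite{LPSZ,CKSS}, and it is the estimate quoted for the current numerical treatment \cite{WI2}. Dissipation confined to high momenta was studied in \cite{Par}, and excited states at negligible dissipation in \cite{BBC}. Bouzari Nezhad and Shojai \cite{BS} imposed a finite cutoff on the inflaton Langevin equation with $Q\gg1$. They reported a correction proportional to
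\begin{equation}\label{old}
(H/\Lambda)^{2+3Q}\cos(2\Lambda/H-\pi\nu),\qquad \nu=\tfrac32(1+Q).
\end{equation}

These estimates do not evolve the radiation perturbations. In microscopic models, however, $\Upsilon\propto T^c$ with $c=1$, $3$ or $-1$ \cite{WLI,MWI,EFT}, and temperature fluctuations then act on the inflaton. Graham and Moss \cite{GM} found the resulting growing mode, together with sound-like solutions at strong dissipation. The coupled system was developed further in \cite{BBMR,Ball,MG}, and its acoustic oscillations were illustrated numerically in \cite{LPR}. To our knowledge, its dependence on a cutoff and on the state at the cutoff has not been derived.

Here we derive that dependence. At short wavelengths, sound is damped at a rate of order $H$ however large $\Upsilon$ is. The main difficulty is to decide whether an incoming sound wave leaves a net curvature perturbation, since its amplitude is a connection coefficient that could vanish. We prove that it never does when $0<|c|<4$. This gives the sharp form of the correction, Eqs.~(\ref{main1})--(\ref{main4}), whose exponent is independent of $Q$ once $Q$ exceeds a threshold of order one.

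Section 2 fixes the background. Section 3 derives the spectrum and the main result. Section 4 evaluates the amplitude, compares with Eq.~(\ref{old}) and includes viscosity. Section 5 concludes, and the longer proofs are in the appendix. We use $\hbar=k_B=1$ and $M_{Pl}^2=(8\pi G)^{-1}$. As in \cite{BS}, the superscripts $\alpha$ and $BD$ denote a finite and an infinite cutoff.

\section{Warm Inflation Scenario}

\subsection{The Background}

The inflaton $\phi$ and the radiation density $\rho_R\propto T^4$ obey
\begin{equation}
\ddot\phi+(3H+\Upsilon)\dot\phi+\partial_\phi V=0,\qquad
\dot\rho_R+4H\rho_R=\Upsilon\dot\phi^2,
\end{equation}
with $3M_{Pl}^2H^2=\dot\phi^2/2+V+\rho_R$. Thermal corrections to $V$ are neglected. We define
\begin{equation}
\gamma=\frac{\Upsilon}{H}=3Q,\qquad c=\frac{\partial\ln\Upsilon}{\partial\ln T}.
\end{equation}
Throughout, $\gamma>0$ and $|c|<4$. The latter is the range in which slow roll is stable at strong dissipation \cite{MX}.

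\subsection{The Slow-Roll Limit}

Slow roll requires that
\begin{equation}
\epsilon=\frac{M_{Pl}^2}{2}\Big(\frac{\partial_\phi V}{V}\Big)^2,\qquad
\eta=M_{Pl}^2\frac{\partial_\phi^2V}{V},\qquad
\beta=M_{Pl}^2\frac{\partial_\phi V\,\partial_\phi\Upsilon}{V\Upsilon}
\end{equation}
be small compared with $1+Q$. We work at leading order in these ratios, as do \cite{BS,GM}. Then $H$, $T$, $\dot\phi$, $\gamma$ and $c$ are constant, $4\rho_R=\gamma\dot\phi^2$, and metric perturbations drop out in the uniform-curvature gauge. Below, ``exact'' refers to this limit.

\section{Perturbation Theory}

\subsection{Inflaton and Radiation Perturbations}

Let $\Psi_R$ be the momentum perturbation of the radiation. The standard equations, Eqs.~(7)--(11) of \cite{WI2}, reduce to
\begin{equation}
\begin{split}
&\delta\ddot\phi+(3H+\Upsilon)\delta\dot\phi+\frac{k^2}{a^2}\delta\phi+\dot\phi\,\delta\Upsilon=\xi,\\
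&\delta\dot\rho_R+4H\delta\rho_R-\frac{k^2}{a^2}\Psi_R-\dot\phi^2\delta\Upsilon-2\Upsilon\dot\phi\,\delta\dot\phi=-\sigma\dot\phi\,\xi,\\
&\dot\Psi_R+3H\Psi_R+\tfrac13\delta\rho_R+\Upsilon\dot\phi\,\delta\phi=0,
\end{split}
\end{equation}
with $\delta\Upsilon=c\Upsilon\,\delta T/T$. The noise enters the radiation energy if $\sigma=1$ and acts only on the inflaton if $\sigma=0$. Both choices are in use \cite{BBMR,WI2}. Its correlator is
\begin{equation}\label{noise}
\langle\xi_{\bf k}(t)\xi^*_{\bf k'}(t')\rangle=2\Upsilon\mathcal T a^{-3}(2\pi)^3\delta^{(3)}({\bf k}-{\bf k}')\delta(t-t').
\end{equation}
Classical noise has $\mathcal T=T$. With the zero-point part included, $\mathcal T=\frac12Hz\coth(Hz/2T)$, where $z=k/(aH)$. At large $z$ we thus have $\mathcal T\propto z^s$, with $s=0$ or $s=1$ respectively.

Introduce
\[
\varphi=\frac{H\delta\phi}{\dot\phi},\qquad \Theta=\frac{\delta T}{T},\qquad u=-\frac{3H\Psi_R}{4\rho_R},\qquad \hat\xi=\frac{\xi}{H\dot\phi}.
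\]
A prime denotes $d/dN$ with $N=\ln a$, and $\theta=z\,d/dz=-d/dN$. Then
\begin{equation}\label{sys}
\begin{split}
&\varphi''+(3+\gamma)\varphi'+z^2\varphi+c\gamma\Theta=\hat\xi,\\
&\Theta'+(4-c)\Theta+\tfrac13z^2u-2\varphi'=-\sigma\hat\xi/\gamma,\\
&u'+3u-\Theta-3\varphi=0.
\end{split}
\end{equation}

Each mode starts at $z_i=\Lambda/H$. To describe its state we use
\begin{equation}
X=\big(z\varphi,\ \varphi',\ \sqrt\gamma\,\Theta,\ \sqrt{\gamma/3}\,zu\big),
\end{equation}
for which $\frac12\dot\phi^2|X|^2$ is the energy density of the inflaton wave plus that of the sound wave. The symmetrized covariance at $z_i$ defines a real positive semidefinite matrix $\Sigma$,
\begin{equation}
a^3\dot\phi^2\,{\rm Re}\langle X_m({\bf k})X_n^*({\bf k}')\rangle=(2\pi)^3\delta^{(3)}({\bf k}-{\bf k}')\,\Sigma_{mn}.
\end{equation}
We assume only that the state is homogeneous, isotropic and uncorrelated with the later noise. Classical thermal equilibrium is $\Sigma=T\,\mathbf 1$. Danielsson's vacuum \cite{Dan} with unperturbed radiation is $\Sigma=\frac\Lambda2{\rm diag}(1,1,0,0)$, and the other $\alpha$-vacua are obtained by squeezing its upper block. The initial condition actually imposed in \cite{BS}, $\delta\phi=\delta\dot\phi=0$, is $\Sigma=0$.

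\subsection{The Curvature Perturbation}

We need the late-time value of $\mathcal R=(\varphi+Qu)/(1+Q)$, which we obtain by the standard adjoint method. Let $L=f\varphi+p\varphi'+q\Theta+wu$, where
\begin{equation}\label{adj}
\begin{aligned}
\theta f&=3w-z^2p, & (\theta+3+\gamma)p&=f+2q,\\
(\theta+3)w&=-\tfrac13z^2q,\qquad & (\theta+4-c)q&=w-c\gamma p.
\end{aligned}
\end{equation}
Substitution in Eq.~(\ref{sys}) gives
\begin{equation}\label{L}
L'=g\,\hat\xi,\qquad g=p-\sigma q/\gamma .
\end{equation}
We take the solution $f=\sum f_nz^{2n}$, and likewise for $p,q,w$, with $f_0=1$ and $w_0=0$. Its coefficients are
\begin{equation}\label{rec}
\begin{aligned}
p_n&=\frac{(2n+4-c)f_n+2w_n}{D_n}, & q_n&=\frac{(2n+3+\gamma)w_n-c\gamma f_n}{D_n},\\
w_{n+1}&=-\frac{q_n}{3(2n+5)}, & f_{n+1}&=\frac{3w_{n+1}-p_n}{2n+2},
\end{aligned}
\end{equation}
where $D_n=(2n+3)(2n+4-c)+\gamma(2n+4+c)>0$. These relations imply
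\begin{equation}\label{entire}
|f_n|+(1+\gamma)|p_n|+|q_n|+|w_n|\le C^{n+1}/n!,
\end{equation}
with $C$ depending only on $c$. The four functions are therefore entire.

At $z=0$, the pair $(\varphi',\Theta)$ evolves with a matrix of trace $-(7+\gamma-c)<0$ and determinant $D_0>0$. Also $(u-\varphi)'=-3(u-\varphi)+\Theta-\varphi'$. The gradient terms and the noise decay exponentially in $N$. Hence $\varphi'$, $\Theta$ and $u-\varphi$ tend to zero in mean square, and $L$ and $\mathcal R$ have the same limit. Integrating Eq.~(\ref{L}), this limit is
\begin{equation}
\mathcal R=\ell(z_i)\cdot X(z_i)+\int_{N_i}^\infty g\,\hat\xi\,dN,\qquad
\ell=\Big(\frac fz,\ p,\ \frac q{\sqrt\gamma},\ \sqrt{\frac3\gamma}\,\frac wz\Big).
\end{equation}
Multiplying its variance by $k^3/2\pi^2$ and setting $\mathcal P_0=(H^2/2\pi\dot\phi)^2$, we find the exact spectrum
\begin{equation}\label{exact}
\mathcal P^\alpha_{\mathcal R}=\frac{2\mathcal P_0}{H}\Big[z_i^3\,\ell(z_i)^{T}\Sigma\,\ell(z_i)+2\gamma\int_0^{z_i}\mathcal T z^2g^2\,dz\Big].
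\end{equation}
As a check, take $\gamma\to0$ in the inflaton sector, so that $f=\sin z/z$ and $p=j_1(z)/z$. Danielsson's vacuum then gives $\mathcal P^\alpha_{\mathcal R}/\mathcal P_0=1-\sin(2z_i)/z_i+\sin^2z_i/z_i^2$, in agreement with \cite{Dan}.

\subsection{The Two Channels}

In terms of $\ell$, Eq.~(\ref{adj}) reads $\theta\ell=(z\mathsf J+\mathsf M)\ell$, with
\begin{equation}\label{JM}
\mathsf J=\begin{pmatrix}0&-1&0&0\\1&0&0&0\\0&0&0&\frac1{\sqrt3}\\0&0&-\frac1{\sqrt3}&0\end{pmatrix},\quad
\mathsf M=\begin{pmatrix}-1&0&0&\sqrt{3\gamma}\\0&-3-\gamma&2\sqrt\gamma&0\\0&-c\sqrt\gamma&c-4&0\\0&0&0&-4\end{pmatrix}.
\end{equation}
We use the following classical theorem \cite[Ch.~5]{CL}. Suppose that $\mathsf J$ has distinct eigenvalues $\mu_j$ with eigenvectors $v_j$, and let $m_j$ be the diagonal entries of $\mathsf M$ in that basis. Then there is a basis of solutions with asymptotic series $e^{\mu_jz}z^{m_j}(v_j+v_{j1}/z+\cdots)$ as $z\to+\infty$. The equation itself shows that these series can be differentiated term by term.

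Here $\mu_j=\pm i$ with $m_j=-2-\gamma/2$, and $\mu_j=\pm i/\sqrt3$ with $m_j=-4+c/2$. Thus $\ell=\ell^\phi+\ell^{S}$ splits into an inflaton channel and a sound channel,
\begin{align}
\ell^\phi&=|B|z^{-2-\gamma/2}\big[(-\sin\chi,\cos\chi,0,0)+O(1/z)\big],\label{lphi}\\
\ell^S&=|A|\gamma^{-1/2}z^{-4+c/2}\big[(0,0,\cos\psi,-\sin\psi)+O(1/z)\big],\label{lS}
\end{align}
where $\chi=z+\arg B$ and $\psi=z/\sqrt3+\arg A$. The complex constants $A$ and $B$ depend only on $c$ and $Q$, and are fixed by the series (\ref{rec}).

The sound wave also drags the inflaton. To leading order, the first two rows of Eq.~(\ref{JM}) give $\theta\ell_1=-z\ell_2+\sqrt{3\gamma}\,\ell_4$ and $\theta\ell_2=z\ell_1+2\sqrt\gamma\,\ell_3$. Hence
\begin{equation}\label{drag}
(\ell^S_1,\ell^S_2)=-\tfrac12|A|z^{-5+c/2}\big[(9\cos\psi,\ 5\sqrt3\sin\psi)+O(1/z)\big].
\end{equation}

It remains to decide whether the sound channel is present. For $c=0$, Eq.~(\ref{rec}) gives $q=w=0$, so $A=0$. In Appendix A we prove that this is the only such case:
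\begin{equation}\label{nonzero}
A\neq0\qquad\text{for every } Q>0 \text{ and } 0<|c|<4 .
\end{equation}
In Appendix C we show that the zeros of $B$ in the range $0<3Q<4-c$, if any, are isolated.

\subsection{The Trans-Planckian Correction}

By Eqs.~(\ref{lphi}) and (\ref{lS}), the integral in Eq.~(\ref{exact}) converges as $z_i\to\infty$. The first term tends to zero whenever $\Sigma=O(\Lambda)$. Calling the limit $\mathcal P^{BD}_{\mathcal R}$, we have
\begin{equation}
\begin{gathered}
\mathcal P^\alpha_{\mathcal R}=\mathcal P^{BD}_{\mathcal R}+\mathcal P_0\,(\Delta_{\rm state}-\Delta_{\rm noise}),\\
\Delta_{\rm state}=\frac{2z_i^3}{H}\,\ell^T\Sigma\,\ell,\qquad
\Delta_{\rm noise}=\frac{4\gamma}{H}\int_{z_i}^\infty\mathcal Tz^2g^2\,dz .
\end{gathered}
\end{equation}
The first correction is the memory of the state. The second is the noise that the cutoff removes.

We now insert Eqs.~(\ref{lphi})--(\ref{drag}) to obtain the main result. All limits are $z_i\to\infty$ at fixed $c$, $Q$ and $T/H$. The errors are uniform in $\Sigma$, and $\psi$ is evaluated at $z_i$.

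\paragraph{Any state and any dissipation.} The leading vectors in Eqs.~(\ref{lphi}) and (\ref{lS}) are orthogonal. Therefore
\begin{equation}\label{main1}
\Delta_{\rm state}=\frac{2E}{H}\Big[\frac{|A|^2}{3Q}\,z_i^{-(5-c)}+|B|^2z_i^{-(1+3Q)}\Big]\big[1+O(1/z_i)\big],
\end{equation}
where $E=\ell^T\Sigma\ell/|\ell|^2$ lies between the smallest and largest eigenvalues of $\Sigma$. For a thermal state $E=T$. By Eq.~(\ref{nonzero}), the decay exponent of its memory is exactly
\begin{equation}
\min(1+3Q,\ 5-c)\qquad(c\ne0).
\end{equation}
The only exceptions are isolated values of $Q$ with $B=0$, where the exponent is $5-c$.

\paragraph{Any state, $3Q>4-c$.} The sound channel dominates, and $g=-\sigma q/\gamma$ to leading order. The oscillating part of $g^2$ loses a power of $z_i$ on integration by parts. This gives
\begin{equation}\label{main2}
\begin{split}
\mathcal P^\alpha_{\mathcal R}-\mathcal P^{BD}_{\mathcal R}=\frac{2\mathcal P_0|A|^2}{3QH}\Big(\frac H\Lambda\Big)^{5-c}\Big[&\Sigma_{33}\cos^2\psi+\Sigma_{44}\sin^2\psi-\Sigma_{34}\sin2\psi\\
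&-\frac{\sigma\,\mathcal T(z_i)}{5-c-s}+o\big({\rm tr}\,\Sigma+\mathcal T(z_i)\big)\Big].
\end{split}
\end{equation}
For a thermal state and classical noise with $\sigma=1$, the bracket tends to $T(4-c)/(5-c)$.

For an inflaton $\alpha$-vacuum and zero-point noise with $\sigma=1$, the correction is asymptotic to $-\mathcal P_0|A|^2(H/\Lambda)^{4-c}/[3Q(4-c)]$. For cubic dissipation this is of first order in $H/\Lambda$ for every $Q>1/3$, the same order as in cold inflation.

\paragraph{Inflaton states, $3Q>6-c$.} Suppose that only the upper block of $\Sigma$ is nonzero. Then Eq.~(\ref{drag}) dominates over Eq.~(\ref{lphi}), and
\begin{equation}\label{main3}
\begin{split}
\Delta_{\rm state}=\frac{|A|^2}{2H}z_i^{c-7}\big[&81\Sigma_{11}\cos^2\psi+75\Sigma_{22}\sin^2\psi\\
&+45\sqrt3\,\Sigma_{12}\sin2\psi+o({\rm tr}\,\Sigma)\big].
\end{split}
\end{equation}
This covers all $\alpha$-vacua, for which $\Sigma\propto\Lambda$. With the noise used in \cite{BS}, namely $\sigma=s=0$, we have $g=\ell_2$ and $\Delta_{\rm noise}=O(z_i^{c-7})$. Danielsson's vacuum then gives
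\begin{equation}\label{main4}
\mathcal P^\alpha_{\mathcal R}-\mathcal P^{BD}_{\mathcal R}=\frac34\mathcal P_0|A|^2\Big(\frac H\Lambda\Big)^{6-c}\Big[26+\cos\Big(\frac{2\Lambda}{\sqrt3H}+2\arg A\Big)+o(1)\Big].
\end{equation}
This replaces Eq.~(\ref{old}) when $c\ne0$. Although only the inflaton was excited, the exponent is independent of $Q$ and the frequency is set by the speed of sound.

\section{Size of the Correction and Comparison with Earlier Results}

\subsection{Temperature-Independent Friction}

For $c=0$, Eq.~(\ref{adj}) gives $p=\frac12\Gamma(\nu)(2/z)^\nu J_\nu(z)$, so $|B|=2^{\gamma/2}\Gamma(\nu)/\Gamma(3/2)$. With $\Sigma=0$ and classical noise, which is the problem posed in \cite{BS}, the large-argument expansion of $J_\nu$ yields
\begin{equation}
\Delta_{\rm noise}=\frac{\gamma T|B|^2}{H}\Big[\frac{z_i^{2-2\nu}}{\nu-1}+z_i^{1-2\nu}\cos(2z_i-\pi\nu)+O(z_i^{-2\nu})\Big].
\end{equation}
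The second term is Eq.~(\ref{old}). The first is absent from the result of \cite{BS} and is larger by a factor $z_i/(\nu-1)$. It must be present, because $\Delta_{\rm noise}$ is the integral of a square and cannot change sign.

\subsection{The Case $\Upsilon\propto1/T$}

For $c=-1$, eliminating $f$ and $w$ from Eq.~(\ref{adj}) gives
\begin{equation}\label{cm1}
(\theta+3)[(\theta+\gamma)p-5q]=-z^2p,\qquad(\theta+3)[(\theta+5)q-\gamma p]=-\tfrac13z^2q .
\end{equation}
Let $U=(x-\frac13)^{5/2}(1-x)^{\gamma/2}$ and $K(y)=3j_1(y)/y$. The required solution is
\begin{equation}\label{closed}
\binom pq=\frac{(3/2)^{(5+\gamma)/2}\,\Gamma(\frac{5+\gamma}2)}{3\,\Gamma(\frac52)\Gamma(\frac\gamma2)}\int_{1/3}^1\binom{U/(1-x)}{U/(x-\frac13)}K(\sqrt x\,z)\,dx .
\end{equation}
To verify this, let $\mathsf p_n$ and $\mathsf q_n$ be the $n$th moments of the two weights. Integrating $2x^n\,dU/dx$ by parts gives
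\[
(2n+\gamma)\mathsf p_n-5\mathsf q_n=2n\,\mathsf p_{n-1},\qquad
(2n+5)\mathsf q_n-\gamma\mathsf p_n=\tfrac23n\,\mathsf q_{n-1}.
\]
The coefficients of $K=\sum K_ny^{2n}$ obey $K_n=-K_{n-1}/[2n(2n+3)]$, so Eq.~(\ref{cm1}) holds order by order. The prefactor sets $p(0)=5/(15+3\gamma)$, as Eq.~(\ref{rec}) requires.

At large $y$, $K(y)\simeq-3\cos y/y^2$. The endpoints $x=1/3$ and $x=1$ of the integral then give the two channels, with
\begin{equation}\label{Am1}
A=3^{9/4}e^{i\pi/4}\,\frac{\Gamma(\frac{5+\gamma}2)}{\Gamma(\frac\gamma2)},\qquad
B=-3^{\gamma/2}e^{-i\pi\gamma/4}\,\frac{\Gamma(\frac{5+\gamma}2)}{\Gamma(\frac52)} .
\end{equation}
For this model, Eqs.~(\ref{main1})--(\ref{main4}) are thus explicit at every $Q$.

\subsection{Strong Dissipation}

The amplitude $A$ might still be exponentially small in $Q$, which would restore the usual picture in practice. In Appendix B we prove instead that
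\begin{equation}\label{largeQ}
\lim_{\gamma\to\infty}\Big(\frac{\sqrt3\,\gamma}{2}\Big)^{5c/2}A=\frac{12^{2+c}\,\Gamma(2+c/2)}{4\,\Gamma(-3c/2)}\,e^{-9\pi ic/4}.
\end{equation}
The right side vanishes only when $3c/2$ is a nonnegative integer. In particular, $|A|\propto Q^{-5c/2}$ for $c=-1$, $1$ and $3$. For $c=-1$ the limit is $3e^{i\pi/4}$, which agrees with the independent formula (\ref{Am1}).

\subsection{Viscosity and Scale Dependence}

A real plasma has a shear viscosity $\eta_s$ \cite{GM,BBR}. This adds $\kappa z^2u$ to the last line of Eq.~(\ref{sys}), where $\kappa=\eta_sH/\rho_R$. The associated noise does not affect $\Delta_{\rm state}$. Let $3Q>4-c$, and let $z_i\to\infty$ with $\kappa z_i^2$ bounded. In Appendix C we show that
\begin{equation}\label{visc}
\ell(z_i)=z_i^{-4+c/2}\Big[|A|\gamma^{-1/2}e^{-\kappa z_i^2/4}(0,0,\cos\psi,-\sin\psi)+o(1)\Big],
\end{equation}
with the same $A$ as before. The terms containing $\Sigma$ in Eq.~(\ref{main2}) are therefore multiplied by $e^{-\kappa z_i^2/2}$.

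The perfect-fluid laws thus describe a real bath only for $z_i\lesssim\kappa^{-1/2}$. The cutoff should be read as the scale below which Eq.~(\ref{sys}) is trusted. At momenta far above $T$, neither the fluid equations nor the local Langevin equation is reliable, and we make no claim about the microscopic evolution there.

The same formulas apply if all modes start at one time, such as the onset of warm inflation. Then $z_i=k/k_0$, where $k_0$ is the value of $aH$ at that time. For a scale-independent $\Sigma$, Eq.~(\ref{main2}) gives oscillations with phase $2k/(\sqrt3k_0)$ and envelope $k^{c-5}e^{-\kappa k^2/2k_0^2}$. They occur in the ensemble average whenever $\Sigma_{33}\ne\Sigma_{44}$ or $\Sigma_{34}\ne0$.

For a fixed cutoff one may follow \cite{BS} and insert $z_i\propto k^{\epsilon/(1+Q)}$, which gives oscillations in $\ln k$. That substitution goes beyond leading order in slow roll and is only an estimate.

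\section{Conclusion}

We have obtained the finite-cutoff spectrum of warm inflation for an arbitrary initial state of the inflaton and the radiation. The familiar suppression $(H/\Lambda)^{3Q}$ describes only one of two channels. For any temperature-dependent friction with $|c|<4$, sound waves provide a second channel whose amplitude never vanishes. It controls the state dependence for $3Q>4-c$, and that of pure inflaton states for $3Q>6-c$. Increasing the dissipation further does not increase the decay exponent.

The correction remains a small power of $H/\Lambda$, and viscosity limits the range in which it survives. We have not compared it with data. Slow-roll corrections and a kinetic treatment of the bath remain open.

\appendix
\numberwithin{equation}{section}
\section*{APPENDIX}

We call a smooth function $S(z)$ a \emph{symbol of order $m$} if $\theta^jS=O(z^m)$ at large $z$ for every $j\geq0$. Each solution in Section 3.3 is a sum of exponentials times symbols.

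\section{The Sound Amplitude Does Not Vanish}

Let $\gamma>0$ and $0<|c|<4$, and suppose that $A=0$. We show that this forces a certain differential equation to have a polynomial solution, and then that it has none.

\paragraph{Fourier transform.} Since $A=0$, we have $\ell=\ell^\phi$. At large $z$, the functions $p$ and $q$ are then sums of $e^{\pm iz}$ times symbols of orders $-2-\gamma/2$ and $-3-\gamma/2$ respectively. Being even and entire, they define smooth radial functions on $\mathbb R^5$, where $\nabla^2=z^{-2}\theta(\theta+3)$. Computing $\nabla^2f$ and $\nabla^2w$ from Eq.~(\ref{adj}) gives
\begin{equation}
\begin{split}
\nabla^2[(\theta+3+\gamma)p-2q]&=-q-(\theta+5)p,\\
\nabla^2[(\theta+4-c)q+c\gamma p]&=-\tfrac13(\theta+2)q .
\end{split}
\end{equation}
Take the Fourier transform on $\mathbb R^5$, and let $x$ be the squared length of the dual variable. Then $\nabla^2\to-x$ and $\theta\to-2x\partial_x-5$, so
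\begin{equation}\label{F}
\begin{split}
2x(1-x)\partial_x\hat p+(\gamma-2)x\hat p&=(2x+1)\hat q,\\
2x(\tfrac13-x)\partial_x\hat q+[1-(1+c)x]\hat q&=-c\gamma x\hat p .
\end{split}
\end{equation}
The transform $\hat q$ has four properties.
\begin{enumerate}
\item It is smooth away from $x=1$, and in particular at $x=0$ and $x=1/3$. Off the unit sphere the phase of the Fourier integral is not stationary at large $z$, so we may integrate by parts repeatedly. The same holds for $\hat p$.
\item It is continuous at $x=1$. Indeed $\hat q\propto\int_0^\infty q(z)K(\sqrt xz)z^4dz$ and $|K(y)|\le C/y^2$, so the integral converges absolutely and locally uniformly for $x>0$.
\item It decays faster than any power as $x\to\infty$. This follows by applying the same bound to $(\nabla^2)^jq$ for every $j$.
\item It is not identically zero, because $q\in L^2(\mathbb R^5)$ and $q(0)=-c\gamma/D_0\ne0$.
\end{enumerate}

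\paragraph{Reduction to a polynomial.} Since $c\gamma\ne0$, we can eliminate $\hat p$ from Eq.~(\ref{F}). The result is a second-order equation whose only singular points are $0$, $1/3$, $1$ and $\infty$, all regular. At a regular singular point, every formal power-series solution converges, and no nonzero solution vanishes faster than all powers \cite[Ch.~4]{CL}. Property 3 therefore gives $\hat q=0$ for $x>1$. Property 2 then gives $\hat q(1)=0$.

On $0<x<1$, write $\hat q=x(1-x)^{\gamma/2}\Pi$ and $\hat p=(1-x)^{\gamma/2-1}Y$. Equation (\ref{F}) becomes
\begin{equation}\label{Pi}
\begin{split}
\partial_xY&=(x+\tfrac12)\Pi,\\
-c\gamma Y&=2x(1-x)(\tfrac13-x)\partial_x\Pi+\Big[\tfrac53-\Big(\tfrac{14+\gamma}3+c\Big)x+(3+\gamma+c)x^2\Big]\Pi .
\end{split}
\end{equation}
We examine the three finite singular points.
\begin{itemize}
\item At $x=0$ the exponents of $\Pi$ are $0$ and $-5/2$. Property 1 gives $\Pi=O(1/x)$, which selects the analytic solution.
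\item At $x=1$ the exponents are $0$ and $-\gamma/2$. The condition $\hat q(1)=0$ again selects the analytic solution.
\item At $x=1/3$ the function $\Pi$ is smooth. Its Taylor series is a formal solution and so converges. The difference between $\Pi$ and the sum is a solution vanishing to all orders, and is therefore zero.
\end{itemize}
Thus $\Pi$ extends to an entire function. It has polynomial growth because infinity is a regular singular point. By property 4, it is a nonzero polynomial.

\paragraph{No such polynomial exists.} Put $\Pi=\sum_{j=0}^J\Pi_jx^j$ with $\Pi_J\ne0$. Equation (\ref{Pi}) gives, for $j\ge0$ and with $\Pi_{-1}=0$,
\begin{equation}\label{three}
\frac{2j+7}{3}\,\Pi_{j+1}=b_j\Pi_j-e_j\Pi_{j-1},
\end{equation}
where
\[
b_j=\frac{8j+14+\gamma}3+c-\frac{c\gamma}{2(j+1)},\qquad
e_j=2j+1+\gamma+c+\frac{c\gamma}{j+1}.
\]
In particular $\Pi_0\ne0$, and we may take $\Pi_0=1$. Setting $j=J+1$ shows that $e_{J+1}=0$.

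For $c>0$ this is impossible, since every $e_j$ is positive. For $-4<c<0$, every $b_j$ is positive and $e_j$ is strictly increasing, so $e_j<0$ for $j\le J$. Induction in Eq.~(\ref{three}) then gives $\Pi_1,\dots,\Pi_{J+1}>0$, which contradicts $\Pi_{J+1}=0$. This proves Eq.~(\ref{nonzero}).

\section{The Strong-Dissipation Limit}

We pair the adjoint solution with an approximate sound wave whose error is uniform in $\gamma\ge1$. Put $\omega=z/\sqrt3$.

\paragraph{The limiting solution.} By Eqs.~(\ref{rec}) and (\ref{entire}), $p\to0$ and $(f,q,w)\to(\bar f,\bar q,\bar w)$ locally uniformly as $\gamma\to\infty$. The limiting recursion gives
\begin{equation}
\bar f={}_1F_2\Big(-\frac{3c}2;\frac52,2+\frac c2;-\frac{z^2}{12}\Big),\qquad \bar w=\tfrac13\theta\bar f,\qquad\bar q=-z^{-2}\theta(\theta+3)\bar f .
\end{equation}
Analogous hypergeometric solutions appear in \cite{GM}. For large $y$, the function ${}_1F_2(a;b_1,b_2;-y^2/4)$ is a nonoscillating symbol plus $e^{\pm iy}$ times symbols \cite[\S16.11]{DLMF}. The leading oscillating term is
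\[
\frac{\Gamma(b_1)\Gamma(b_2)}{\sqrt\pi\,\Gamma(a)}\Big(\frac y2\Big)^{d}\cos\Big(y+\frac{\pi d}2\Big),\qquad d=a-b_1-b_2+\tfrac12 .
\]
The leading oscillating term of $\bar q$ is therefore $z^{-4-2c}{\rm Re}(\bar Ae^{i\omega})$, with
\begin{equation}
\bar A=\frac{12^{2+c}\,\Gamma(2+c/2)}{4\,\Gamma(-3c/2)}\,e^{-i\pi c}.
\end{equation}

\paragraph{A uniform bound.} Set $h=f-3q$ and
\[
\mathcal E=\gamma p^2+\frac{\gamma h^2}{z^2+\gamma}+q^2+\frac{3w^2}{z^2}.
\]
Using Eq.~(\ref{adj}) and dropping negative terms, we get
\[
\tfrac12\theta\mathcal E\le-(\gamma p)^2+\gamma p\Big[\frac{(1+3c)\gamma h}{z^2+\gamma}+(5-c)q\Big]+\frac{3(4-c)\gamma hq}{z^2+\gamma}.
\]
Both $|q|$ and $\gamma|h|/(z^2+\gamma)$ are at most $\sqrt{\mathcal E}$. Completing the square in $\gamma p$ gives $\theta\mathcal E\le C\mathcal E$, with $C$ independent of $\gamma$.

By Eq.~(\ref{entire}), $\mathcal E(1)$ is uniformly bounded. Moreover, $p(z)=\int_0^1t^{2+\gamma}(f+2q)(tz)\,dt$. Hence there is an $n_0$, independent of $\gamma$, such that
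\begin{equation}\label{poly}
|f|+\gamma|p|+|q|+|w|\le Cz^{n_0}\qquad(z\ge1,\ \gamma\ge1).
\end{equation}

\paragraph{The approximate wave.} Define
\[
\lambda=(1-2i\omega/\gamma)^{-1},\qquad F=z^{4+2c}\lambda^{5c/2}.
\]
Since $\theta\lambda=\lambda(\lambda-1)$ and $|\lambda|\le1$, the functions $\lambda$ and $\lambda/\gamma$ are symbols of orders $0$ and $-1$, uniformly in $\gamma$. Also $F$ has a uniform polynomial bound, and $\theta\ln F=4-\frac c2+\frac{5c}2\lambda$.

In the noiseless Eq.~(\ref{sys}), put $(\Theta,\varphi)=Fe^{-i\omega}(S,W)$. On $S$ and $W$, the derivative $d/dN$ acts as $i\omega+\mathsf d$, where $\mathsf d=-\theta-\theta\ln F$. The inflaton equation becomes
\[
(1+\mathsf R_1)W=\frac{ic\lambda}{\omega}S,\qquad
\mathsf R_1=\frac{\lambda}{i\omega\gamma}\big[2i\omega(\mathsf d+1)+\mathsf d^2+(3+\gamma)\mathsf d\big].
\]
The operator $\mathsf R_1$ lowers the order of a symbol by one, uniformly in $\gamma$. We define $W$ by truncating the series for $(1+\mathsf R_1)^{-1}$ after $J\geq1$ terms.

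We define $u$ by the second line of Eq.~(\ref{sys}). The third line is then
\[
\Big(\frac d{dN}+5\Big)\big[\Theta'+(4-c)\Theta-2\varphi'\big]+\omega^2(\Theta+3\varphi)=0 .
\]
The terms of order $\omega^2S$ cancel. Those of order $\omega S$ are
\[
i\omega(2\mathsf d+8-c+5c\lambda)S=-2i\omega\,\theta S .
\]
The equation therefore has the form $\theta S=\mathsf R_2S$, where $\mathsf R_2$ also lowers the order by one uniformly. We take
\[
S=\sum_{j=0}^JS_j,\qquad S_0=1,\qquad S_j=-\int_z^\infty\mathsf R_2S_{j-1}\,\frac{dz}z ,
\]
so that $S_j$ has order $-j$.

For a large enough fixed $J$, the residuals in the first and third lines of Eq.~(\ref{sys}) are $O(\gamma z^{-n_0-1})$ and $O(z^{-n_0-1})$. They enter $L'$ multiplied by $p$ and $w$ respectively. By Eq.~(\ref{poly}), the pairing $L$ of this wave with the adjoint solution satisfies
\begin{equation}\label{unif}
L(z)=L(\infty)+O(1/z)\qquad\text{uniformly in }\gamma\ge1 .
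\end{equation}

\paragraph{Evaluation.} At fixed $\gamma$, $L$ is a sum of exponentials times symbols. Average it over $Z<z<2Z$ with a smooth compactly supported weight. Repeated integration by parts removes every oscillating term as $Z\to\infty$.

The remaining term comes from the $e^{i\omega}$ part of the adjoint solution. For this part $q\simeq\frac12Az^{-4+c/2}e^{i\omega}$ and $w\simeq i\omega q$, while the wave has $u\simeq\Theta/(i\omega)$. The contribution $f\varphi+p\varphi'$ is of lower order. Hence
\begin{equation}
L(\infty)=A\lim_{z\to\infty}z^{-4+c/2}F=A\Big(\frac{\sqrt3\,\gamma}2\Big)^{5c/2}e^{5\pi ic/4}.
\end{equation}

Now let $\gamma\to\infty$ at fixed $z$. Then $\lambda\to1$, and $S$ and $W$ converge to symbols by dominated convergence. So $L(z)$ has a limit $\bar L(z)$, built from $\bar f$, $\bar q$ and $\bar w$. By Eq.~(\ref{unif}), $L(\infty)$ converges to $\lim_{z\to\infty}\bar L(z)$. The same averaging, now with $F=z^{4+2c}$, shows that this limit is $\bar A$. This proves Eq.~(\ref{largeQ}).

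\section{Viscosity and the Inflaton Amplitude}

Viscosity replaces $\mathsf M_{44}$ by $-4-\kappa z^2$. In Eq.~(\ref{rec}) it adds $-\kappa w_n/(2n+5)$ to $w_{n+1}$, so $\ell$ is continuous in $\kappa$ at fixed $z$. If $\kappa z_i^2$ is bounded, then $\mathsf M$ and $\theta\mathsf M$ are uniformly bounded for $z\le z_i$.

Work in an orthonormal eigenbasis of $\mathsf J$. Let $\mathsf S_{jk}=\mathsf M_{jk}/(\mu_k-\mu_j)$ for $j\ne k$, and $\mathsf S_{jj}=0$. For $z$ above a fixed value, the substitution $\ell=(1+\mathsf S/z)y$ is invertible and gives
\begin{equation}\label{nf}
\theta y_j=(\mu_jz+m_j)y_j+O(|y|/z).
\end{equation}
Here $m_j=-2-\gamma/2$ for the inflaton components, and $m_j=-4+c/2-\kappa z^2/2$ for the sound components.

Let $\gamma>4-c$. Gronwall's inequality gives $|y|\le Cz^{-4+c/2}$. Inserting this in Eq.~(\ref{nf}) shows that the inflaton components are $o(z^{-4+c/2})$.

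For a sound component, the quantity $z^{4-c/2}e^{\kappa z^2/4-\mu_jz}y_j$ changes by $O(1/z_0)$ between any $z_0$ and $z_i>z_0$. At fixed $z_0$ it tends to its inviscid value as $\kappa\to0$. That value is within $O(1/z_0)$ of its limit at infinity. Taking $\kappa\to0$ and then $z_0\to\infty$ proves Eq.~(\ref{visc}).

Finally, let $\kappa=0$ and $0\le\gamma<4-c$. Use the variables $(f/z,p,q,\sqrt3w/z)$, for which $\mathsf J$ is unchanged and $\mathsf M$ is linear in $\gamma$. The same estimate, with the channels exchanged, shows that
\[
B=\lim_{z\to\infty}z^{2+\gamma/2}e^{-iz}(p-if/z),
\]
with locally uniform convergence for complex $\gamma$ near this interval. Thus $B$ is analytic in $\gamma$. At $\gamma=0$ we have $p=j_1(z)/z$ and $B=-1$, so the zeros of $B$ are isolated.

\end{document}
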